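\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remarks}{Remarks}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp exponents in the decoupled Markov group problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gl\"uck proved that a bounded generator $Q$ of a positive semigroup on a Banach lattice can be estimated in norm by a function of $M=\sup_{t\ge-1}\norm{e^{tQ}}$ alone. His argument does not produce such a function. For Markov semigroups on $\ell^1$, Kmita and Lizama recently obtained the bound $M^2/2$.

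We prove that $\norm Q=O(M(\log M)^2)$ in general and that $\norm Q=O((\log M)^3)$ for contractive semigroups. Neither the power of $M$ in the first estimate nor the exponent $3$ in the second can be lowered; the exponent $3$ is optimal even for finite Markov chains. We also construct a Markov operator $T\ne\id$ on $\ell^1$ with spectrum $\{1\}$, which answers a question of Huijsmans and de Pagter in the negative.

The upper bounds come from the maximum principle. The extremal chains are built by repeatedly adding weak feedback to pure birth chains.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Markov group conjecture and its quantitative version}

Kendall \cite{Kendall} and Speakman \cite{Speakman} asked in 1967 whether a Markovian $C_0$-semigroup on $\ell^1$ that extends to a group must have a bounded generator. Kingman \cite{Kingman1983,Kingman2006} isolated a finite dimensional part of this question. Call a real square matrix a \emph{Markov generator} if its off-diagonal entries are non-negative and its columns sum to $0$. With the operator norm induced by the $1$-norm, set
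\[
 K(M):=\sup\{\norm Q:\ Q\text{ is a Markov generator of any size and }\norm{e^{-Q}}\le M\}.
\]
Kingman's question was whether $K(M)$ is finite.

Gl\"uck \cite[Theorem~1.3]{Glueck} showed that it is. More generally, he proved that there is a finite constant $C(M)$, which we take to be the smallest possible one, such that $\norm Q\le C(M)$ whenever a bounded operator $Q$ on a complex Banach lattice generates a positive semigroup and
\begin{equation}\label{eq:M}
 \sup_{t\ge-1}\norm{e^{tQ}}\le M .
\end{equation}
For contractive semigroups, \eqref{eq:M} just says that $\norm{e^{-Q}}\le M$. The proof argues by contradiction in a filter product, so it leaves the following open.

\begin{problem}
How fast do $C(M)$ and $K(M)$ grow as $M\to\infty$?
\end{problem}

\subsection*{Main results}

Our first theorem is an explicit form of Gl\"uck's result.

\begin{theorem}\label{thm:upper}
Let $1\le M_0\le M$ and $L:=\log M$. Let $Q$ be a bounded operator on a complex Banach lattice that satisfies \eqref{eq:M}, and assume that $e^{tQ}$ is positive with $\norm{e^{tQ}}\le M_0$ for all $t\ge0$. Then
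\[
 \norm Q\le 2^{16}\,L(1+L)\,\min\{M,\ M_0(1+L)\}.
\]
\end{theorem}

In particular, $K(M)=O((\log M)^3)$. In a fixed dimension $d$ one has $\norm Q\le 2d\log M$ (see \cite[Section~1]{Glueck}), so one might suspect that the cube is an artefact of the proof. It is not.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for all sufficiently large $M$,
\[
 K(M)\ge c\,\frac{(\log M)^3}{(\log\log M)^{34}}.
\]
\end{theorem}

For $b\ge0$, the matrix $Q=\left(\begin{smallmatrix}-1&b\\0&-1\end{smallmatrix}\right)$ has norm $1+b$ and satisfies \eqref{eq:M} with $M=e(1+b)$. Hence $C(M)\ge M/e$ for $M\ge e$, and both growth exponents are determined.

\begin{corollary}
As $M\to\infty$ we have $C(M)=M^{1+o(1)}$ and $K(M)=(\log M)^{3+o(1)}$.
\end{corollary}

\subsection*{Relation to the Markov group conjecture}

Kendall's conjecture itself was recently proved by Kmita and Lizama \cite[Theorem~1.1]{KL}: if $(T_t)$ is a Markovian $C_0$-semigroup on $\ell^1$ and some $T_t$ with $t>0$ is bounded below, then the generator $Q$ is bounded. They also show that $t\norm Q\le\frac12\norm{T_t^{-1}}^2$ \cite[Corollary~6.1]{KL}. For large $M$, the resulting estimate $K(M)\le M^2/2$ is the best earlier one that we know. Their boundedness theorem and Theorem~\ref{thm:upper} together give, under the same hypotheses,
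\[
 t\norm Q\le 2^{16}\log\norm{T_t^{-1}}\,\bigl(1+\log\norm{T_t^{-1}}\bigr)^2\qquad(t>0).
\]
Thus the quadratic growth can be replaced with polylogarithmic growth, and by Theorem~\ref{thm:lower} no smaller power of the logarithm will do. We have not optimized the numerical constants. We also leave open whether the factor $(\log M)^2$ in the bound for $C(M)$, or any power of $\log\log M$ in Theorem~\ref{thm:lower}, is needed.

\subsection*{Organization of the paper}

Sections~\ref{sec:upper} and~\ref{sec:lower} contain the proofs of Theorems~\ref{thm:upper} and~\ref{thm:lower}. In Section~\ref{sec:quasi} we show that a non-zero generator of a Markov semigroup on $\ell^1$ can be quasinilpotent. The appendix verifies some rules for transfer functions that are used in Section~\ref{sec:lower}.

\subsection*{Prerequisites}

Besides standard spectral theory and complex analysis we use one fact about Banach lattices: if a bounded operator $Q$ generates a positive semigroup, then $Q+\norm Q\ge0$ \cite[Theorem~C-II-1.11]{Nagel}. Scalars are identified with multiples of the identity. The norm of a matrix is always its largest absolute column sum.

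\section{Proof of the upper bound}\label{sec:upper}

We first estimate $Q$ in terms of a shift that makes it positive.

\begin{lemma}\label{lem:upper}
In the situation of Theorem~\ref{thm:upper}, let $q\ge L>0$ be such that $Q+q\ge0$, and set $\tau:=\sqrt{7qL}$. Then $\norm Q\le\tau\min\{4M,\,32M_0(1+L)\}$.
\end{lemma}

\begin{proof}
We have $\norm{e^{-tQ}}\le Me^{Lt}$ for $t\ge0$. Taking Laplace transforms, we see that $R(\lambda):=(\lambda-Q)^{-1}$ exists and satisfies
\[
 \norm{R(\lambda)}\le\frac{M_0}{\re\lambda}\quad(\re\lambda>0),\qquad
 \norm{R(\lambda)}\le\frac{2M}{|\re\lambda|}\quad(\re\lambda\le-2L).
\]
The spectral radius of the positive operator $Q+q$ is a spectral value, so it is at most $q$. If $|\lambda+q|>q$, the Neumann series therefore gives
\[
 \norm{R(\lambda)}\le\norm{R(|\lambda+q|-q)}\le\frac{M_0}{|\lambda+q|-q}.
\]
If $|\lambda|\ge\tau$ and $-2L\le\re\lambda\le0$, then $|\lambda+q|^2\ge q^2+3qL\ge(q+L)^2$, and hence $\norm{R(\lambda)}\le M_0/L$. So $R(\lambda)$ exists whenever $|\lambda|\ge\tau$, and there $|\re\lambda|\,\norm{R(\lambda)}\le2M$.

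Consequently,
\[
 \Phi(\zeta):=(1+\zeta^2)(\id-\zeta Q/\tau)^{-1}
\]
is holomorphic near the closed unit disc. (The factor $1+\zeta^2$ is borrowed from Newman \cite{Newman}.) On the unit circle we have $|1+\zeta^2|=2|\re\zeta|$ and thus $\norm{\Phi(\zeta)}\le4M$. Since $\Phi'(0)=Q/\tau$, this proves the first estimate.

For the second, note that $\norm{\Phi(\zeta)}\le2M_0|\zeta|/\re\zeta$ in the right half of the disc. Let $n:=2+2L$ and consider
\[
 \Theta(\zeta):=\frac{e^{n(\zeta+\zeta^2/2)}}{2-n\zeta}\,\Phi(\zeta)\qquad\text{for }|\zeta|\le1,\ \re\zeta\le1/n .
\]
On the straight part of the boundary, $|2-n\zeta|=n|\zeta|$, so $\norm\Theta\le2e^{5/4}M_0\le7M_0$. On the circular part, $|2-n\zeta|\ge1$, and with $u=\re\zeta$ the exponent has real part $n(u+u^2-\frac12)\le\frac32-\frac n2$. So $\norm\Theta\le4e^{1/2}\le7M_0$ there. The maximum principle and Cauchy's estimate on $|\zeta|=1/n$ yield $\norm{\Theta'(0)}\le7M_0n$. As $2\Theta'(0)=Q/\tau+3n/2$, we obtain $\norm Q\le16M_0n\tau$.
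\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $M>1$, since the case $M=1$ follows by taking a limit. First let $M_0=1$. Either $\norm Q<L$, or the lemma applies with $q=\norm Q$ and gives $q^2\le7\cdot32^2qL(1+L)^2$. In both cases, $\norm Q\le2^{13}L(1+L)^2$.

In general, $\norm x':=\sup_{t\ge0}\norm{e^{tQ}|x|}$ is a lattice norm with $\norm x\le\norm x'\le M_0\norm x$. In this norm the semigroup is contractive, and \eqref{eq:M} holds with $M^2$ in place of $M$. Hence $\norm Q'\le q:=2^{16}L(1+L)^2$, which implies $\norm Q\le M_0q$ and $Q+q\ge0$. Applying the lemma in the original norm, we also get $\norm Q\le4M\sqrt{7qL}\le2^{12}ML(1+L)$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Throughout this section, $N$ is a real number larger than a suitable absolute constant, and all constants implied by $O(\cdot)$ are absolute. We set
\[
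 \ell:=\log N,\quad\delta:=10\ell,\quad G:=\exp(\ell^{13}\sqrt N),\quad H:=\{\lambda\in\bbC:\re\lambda\le-2\delta\}.
\]
For a matrix-valued function $h$ of $\lambda\in H$, let $\norm h_H:=\sup_{\lambda\in H}\norm{h(\lambda)}$.

We look for a matrix of norm at least about $N/\ell$ whose resolvent on $H$ is bounded by $\exp(\ell^{O(1)}\sqrt N)$. Up to a shift, it will be a small perturbation of a direct sum of pure birth chains, and this allows us to turn it into a Markov generator at the end. The construction is inductive: the matrices built so far are used as feedback to remove the eigenvalues of slightly faster chains.

\subsection*{Transfer functions}

Let $S_m$ be the shift on $\bbC^m$, given by $S_me_i=e_{i+1}$ for $i<m$ and $S_me_m=0$. A \emph{block} is a matrix
\[
 -a+(a+\delta)S_m\qquad\text{with }0\le a\le N,\quad1\le m\le N.
\]
In particular, the $1\times1$ zero matrix is a block.

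\begin{definition}
A \emph{realization} of a matrix function $h$ on $H$ consists of a finite, possibly empty, direct sum $Y$ of blocks and a constant complex matrix $\left(\begin{smallmatrix}\Delta&b\\c&d\end{smallmatrix}\right)$ of norm at most $1$ such that
\[
 R(\lambda):=\bigl(N(\lambda-Y)-\Delta\bigr)^{-1}\text{ exists on }H\qquad\text{and}\qquad h=d+cRb.
\]
It has \emph{cost at most $\Gamma$} if $\norm{Rb}_H\le\Gamma$, $\norm{cR}_H\le\Gamma$ and $\norm R_H\le\Gamma^2$.

For an integer $k\ge0$, let $\calS_k$ consist of all $h$ with $\norm h_H\le G$ that are uniform limits of functions with a realization of cost at most $(2G)^k$. We set
\[
 [h]_k:=\inf\{\theta>0:h/\theta\in\calS_k\}\in[0,\infty].
\]
\end{definition}

The number $[h]_k$ is non-increasing in $k$. The following rules are proved in the appendix.

\begin{lemma}\label{lem:rules}
\begin{enumerate}[\upshape(a)]
\item The map $[\,\cdot\,]_k$ is homogeneous, subadditive and lower semicontinuous with respect to $\norm\cdot_H$. For constant matrices $B,B'$ we have $[B]_0\le\norm B$ and $[BhB']_k\le\norm B[h]_k\norm{B'}$. For partitioned matrices, $[(h_{ij})]_k\le\max_j\sum_i[h_{ij}]_k$. Moreover, $[1/\lambda]_0\le N$.
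\item If $[h_i]_k\le\theta_i$ for $i=1,\dots,p$ and $\prod_i\max\{1,\norm{h_i}_H/\theta_i\}\le G$, then
\[
 [h_1\cdots h_p]_{k+\lceil\log_2p\rceil}\le\theta_1\cdots\theta_p.
\]
\item Let $Y$ be a direct sum of blocks and let $[F]_k\le1/(2N)$. If $Z:=(\lambda-Y-F)^{-1}$ exists on $H$ and $\norm Z_H\le G$, then $[Z]_{k+1}\le2N$.
\end{enumerate}
\end{lemma}

We record the sup norms of our functions as we go along. They show that, in each use of (b) and (c), the quantity required to be at most $G$ is at most $\exp(O(\ell^{12}\sqrt N))$. Once $k$ is given, $[h]$ stands for $[h]_{k'}$ with some $k'=k+O(\ell)$.

\subsection*{Approximate resolvents}

Let $u\ge1$. A \emph{$(k,u)$-pair at $\mu\in\bbC$} is a pair $(r,f)$ of scalar functions on $H$ such that
\[
 (\lambda-\mu)r=1-f,\qquad[r]_k\le N^2,\qquad[f]_k\le\tfrac14,\qquad\norm r_H,\norm f_H\le e^u .
\]
A Neumann series makes the error $f$ smaller and also covers nearby points. For $|z-\mu|\le2N^{-3}$, the function $f_z:=f+(z-\mu)r$ satisfies $[f_z]_k\le\frac12$. Let $p\ge1$ be an integer with $pu=O(\ell^{12}\sqrt N)$, and put $r_{z,p}:=r\sum_{i=0}^{p-1}f_z^i$. By Lemma~\ref{lem:rules},
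\begin{equation}\label{eq:neumann}
\begin{gathered}
 (\lambda-z)r_{z,p}=1-f_z^p,\qquad[r_{z,p}]\le2\max\{1,[r]_k\},\qquad[f_z^p]\le2^{-p},\\
 \norm{r_{z,p}}_H,\ \norm{f_z^p}_H\le e^{O(pu)}.
\end{gathered}
\end{equation}

The next lemma moves an eigenvalue from $\mu$ to $0$. Its proof adapts two devices from algebraic $K$-theory: Whitehead's lemma (see \cite{Milnor}) and a truncated form of the Eilenberg swindle. Let $\Pi:=\diag(1,0,\dots,0)$.

\begin{lemma}\label{lem:swindle}
Let $|\mu|\le N$ and $1\le u\le\ell^8\sqrt N$, and assume that there is a $(k,u)$-pair at each point of the segment $[0,\mu]$. Then there are square matrix functions $\Psi$ and $F$, of a size that depends only on $N$, such that $\Psi$ is invertible on $H$ and
\[
 \lambda\Psi=\lambda-\mu\Pi-F,\qquad[F]\le e^{-\ell^2},\qquad[\Psi^{-1}]\le N^7,\qquad\norm F_H,\norm{\Psi^{\pm1}}_H\le e^{O(\ell^2u)}.
\]
\end{lemma}

\begin{proof}
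Let $n:=\lceil e^{2\ell^2}\rceil$ and $\mu_j:=(1-j/n)\mu$ for $0\le j\le n$. By \eqref{eq:neumann} with $p=O(\ell^2)$, there are functions $r_j,f_j$ of sup norm at most $e^{O(\ell^2u)}$ with $(\lambda-\mu_j)r_j=1-f_j$, $[r_j]\le2N^2$ and $[f_j]\le1/n$. Set
\[
 \alpha_j:=1-\frac{\mu_j}\lambda,\quad\gamma_j:=\frac{\mu_jf_j}\lambda,\quad\beta_j:=(1+\mu_jr_j)(1+\gamma_j),\quad
 \Phi_j:=\begin{pmatrix}\alpha_j&\gamma_j\\-\gamma_j&\beta_j\end{pmatrix}.
\]
Since $\alpha_j(1+\mu_jr_j)=1-\gamma_j$, we have $\alpha_j\beta_j=1-\gamma_j^2$, that is, $\det\Phi_j=1$. Thus $[\Phi_j^{\pm1}]=O(N^3)$ and $\norm{\Phi_j^{\pm1}}_H\le e^{O(\ell^2u)}$. The function
\[
 \Psi:=(\Phi_0\oplus\dots\oplus\Phi_{n-1}\oplus1)\,(1\oplus\Phi_0\oplus\dots\oplus\Phi_{n-1})
\]
and its inverse therefore satisfy the stated bounds.

As $\alpha_n=1$, the product of the diagonal parts of the two factors is
\[
 \diag(\alpha_0,\ \alpha_0\beta_0,\ \alpha_1\beta_0,\ \alpha_1\beta_1,\ \dots,\ \alpha_n\beta_{n-1}),
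\]
and $\alpha_{j+1}\beta_j=1-\gamma_j^2+\mu\beta_j/(n\lambda)$. Every other term of $\Psi$ contains a factor $\gamma_i$, and $\lambda\gamma_i=\mu_if_i$. So each column of $F:=\lambda(\diag(\alpha_0,1,\dots,1)-\Psi)$ consists of $O(1)$ terms. Up to sign, each term is $\mu\beta_j/n$, or $\mu_if_i$, or $\mu_if_i$ times an entry of some $\Phi_j$. This gives $[F]=O(N^4/n)\le e^{-\ell^2}$ and the bound for $\norm F_H$.
\end{proof}

\subsection*{An increasing family of regions}

For $z\ne0$ let $x(z):=-\re(1/z)$. For $\ell^2\le s\le N$ we define $U_s:=V_s\cup B_s$, where
\[
 V_s:=\{0<|z|\le N:\ s\,x(z)\ge\log(N^2/|z|)\},\qquad B_s:=\{|z|\le\sqrt s,\ \re z\le2\}.
\]
The sets $U_s$ increase with $s$, and $|z|\le s/\ell$ on $U_s$. They are star-shaped about $0$, because $g/t\ge g+\log(1/t)$ for $g\ge1$ and $0<t\le1$.

\begin{lemma}\label{lem:discs}
Let $s\ge\ell^2$, $s'':=se^{3/\ell}\le N$ and $\nu\in U_{s''}$. There are $a\in(0,N/\ell]$, $\rho_0\in(0,a]$ and an integer $1\le m\le N$ such that $U_s$ contains the disc $|z+a|\le\rho_0$ and, with $\rho:=a+\delta$,
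\[
 (\rho_0/\rho)^m\le N^{-3},\qquad(|\nu+a|/\rho)^m\le N^{-3},\qquad(\rho/\rho_0)^{m-1}\le N^{O(1)}.
\]
\end{lemma}

\begin{proof}
It suffices to find such a disc and a number $\rho_1$ with
\begin{equation}\label{eq:radii}
 \max\{\rho_0,|\nu+a|\}\le\rho_1\le a+5\ell,\qquad\log(\rho/\rho_0)=O(\log(\rho/\rho_1)).
\end{equation}
Indeed, then $\log(\rho/\rho_1)\ge5\ell/\rho$, and $m:=\lceil3\ell/\log(\rho/\rho_1)\rceil$ has the required properties. We use the identity $|z+a|^2=a^2-|z|^2(2a\,x(z)-1)$.

If $\nu\in B_{s''}$, let $a:=\rho_0:=s/(4\ell)\ge\ell/4$ and $\rho_1:=a+5\ell$. Points of the disc with $|z|\ge1$ satisfy $s\,x(z)\ge2\ell$ and lie in $V_s$; the others lie in $B_s$. Moreover, $|\nu+a|^2\le a^2+4a+2s\le\rho_1^2$. Finally, $\log(\rho/\rho_0)\le10\ell/a$ and $\log(\rho/\rho_1)\ge5\ell/(41a)$, so \eqref{eq:radii} holds.

Otherwise, $\nu\in V_{s''}$ and $g:=\log(N^2/|\nu|)\in[\ell,2\ell]$. Let
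\[
 a:=\frac{e^{1/\ell}}{2x(\nu)},\qquad\rho_1^2:=|\nu+a|^2=a^2-(e^{1/\ell}-1)|\nu|^2,\qquad\rho_0^2:=a^2-\frac{e^{16}|\nu|^2}\ell .
\]
Then $|\nu|/2\le a\le N/\ell$. So, for large $N$, we have $0<\rho_0\le\rho_1$, and both $\log(a/\rho_0)$ and $\log(a/\rho_1)$ are comparable to $|\nu|^2/(\ell a^2)$. This gives \eqref{eq:radii}. Now let $|z+a|\le\rho_0$ and $y:=|\nu|/|z|$. We have $s/(2a)\ge e^{-4/\ell}g\ge e^{-8/g}g$. Using $1+t/\ell\ge t^{1/(2g)}$ for $t>0$, we obtain
\[
 s\,x(z)\ge\frac s{2a}\Bigl(1+\frac{e^{16}y^2}\ell\Bigr)\ge g\,y^{1/g}\ge g+\log y=\log(N^2/|z|).
\]
Hence $z\in V_s$.
\end{proof}

\subsection*{The induction}

Let $\tau_s:=\sqrt s/\ell^2$ and
\[
 \omega_s(\mu):=\begin{cases}\sqrt s&\text{if }|\mu|\le4\tau_s,\\1+s\max\{x(\mu),0\}&\text{otherwise.}\end{cases}
\]
Note that $1\le\omega_s\le\ell^2\sqrt s$. We denote the following statement by $P(s,k)$:
\begin{quote}
At each $\mu\in U_s$ there is a $(k,\ell^5\sqrt s/\omega_s(\mu))$-pair. If $\re\mu\ge-\delta$, then $(1/(\lambda-\mu),0)$ is such a pair.
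\end{quote}

\begin{proposition}\label{prop:induction}
$P(s,k)$ holds for some $s\in[N/2,N]$ and some $k=O(\ell^3)$.
\end{proposition}

\begin{proof}
Assume $P(s,k)$, let $s':=se^{1/\ell}$ and $s'':=se^{3/\ell}$, and suppose that $s''\le N$. We prove $P(s',k+O(\ell))$. Step~1 enlarges the region but worsens the sup norms. The remaining steps restore them, so that this loss does not accumulate.

\smallskip
\emph{Step 1: at each $\nu\in U_{s''}$ there is a $(k+O(\ell),\ell^8\sqrt s)$-pair $(r,f)$ with $[r]\le2N$.}

Take $a,\rho_0,\rho,m$ from Lemma~\ref{lem:discs}, and let $X:=-a+\rho S_m$. Let $X'$ arise from $X$ by adding $\rho(\rho_0/\rho)^m\le N^{-2}$ to the entry $(1,m)$. Via the matrix $\diag((\rho/\rho_0)^i)_{i=1}^m$, the matrix $X'+a$ is similar to $\rho_0$ times the cyclic shift. So $X'=\sum_{j=1}^m\mu_jP_j$, with eigenvalues $\mu_j\in U_s$ and spectral projections $P_j$ of norm at most $N^{O(1)}$.

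Apply Lemma~\ref{lem:swindle} with $u=\ell^5\sqrt s$ to each $\mu_j$, obtaining $\Psi_j$ and $F_j$, and set
\[
 \Psi:=\sum_j\Psi_j\otimes P_j,\qquad Y:=\Pi\otimes X,\qquad F:=\Pi\otimes(X'-X)+\sum_jF_j\otimes P_j .
\]
Then $Y=X\oplus0$ is a direct sum of blocks, $[F]\le2N^{-2}$, and $\lambda-Y-F=\lambda\Psi$. The inverse of this function is $Z=\lambda^{-1}\sum_j\Psi_j^{-1}\otimes P_j$. Both $Z$ and $F$ have sup norm at most $e^{O(\ell^7\sqrt s)}$. By Lemma~\ref{lem:rules}(c), $[Z]\le2N$.

With $\zeta:=(\nu+a)/\rho$ we have $(X-\nu)\sum_i\zeta^{m-i}e_i=-\rho\zeta^me_1$. So there is a unit vector $v$ with $\norm{(Y-\nu)v}\le N^{-2}$. Choose a functional $\varphi$ of norm $1$ with $\varphi v=1$, and set
\[
 r:=\varphi Zv,\qquad f:=-\varphi Z(Y-\nu+F)v .
\]
Then $(\lambda-\nu)r=1-f$, $[r]\le2N$ and $[f]\le6/N$, and the sup norms are as claimed.

\smallskip
\emph{Step 2: if $\mu\in U_{s'}$ and $\re\mu\ge-\delta$, then $[1/(\lambda-\mu)]\le2N^8$.}

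Apply Lemma~\ref{lem:swindle} to $\mu$, using the pairs from Step~1. The resulting functions satisfy $[\Psi^{-1}F]\le1/(2N)$ and $\lambda+\Psi^{-1}F=\Psi^{-1}(\lambda-\mu\Pi)$. The inverse $Z=(\lambda-\mu\Pi)^{-1}\Psi$ exists on $H$, with $\norm Z_H\le e^{O(\ell^{10}\sqrt s)}$. Lemma~\ref{lem:rules}(c) with $Y=0$ gives $[Z]\le2N$. The claim follows, as $1/(\lambda-\mu)$ is an entry of $Z\Psi^{-1}$.

\smallskip
\emph{Step 3: explicit functions $r,f$ for $\mu\in U_{s'}$ with $\re\mu<-\delta$.}

Such a point $\mu$ lies in $V_{s'}$, because $|\mu|\le\sqrt{s'}$ implies $s'x(\mu)\ge10\ell$. Let $\tau:=4\tau_{s'}$ if $|\mu|\le4\tau_{s'}$ (the \emph{near case}), and $\tau:=\tau_{s'}$ otherwise (the \emph{far case}). For $z$ outside the segment $\Sigma:=[-i\tau,i\tau]$ define
\[
 W(z):=\frac1{2\tau}\int_{-\tau}^\tau\frac{dy}{z-iy},\qquad\xi(z):=-\re W(z)=\frac1{2\tau}\int_{-\tau}^\tau\frac{-\re z}{|z-iy|^2}\,dy .
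\]
For $\re z<0$, the number $2\tau\xi(z)$ is the angle under which $\Sigma$ is seen from $z$. Hence $\xi\le\pi/(2\tau)$ everywhere, and $\xi(\mu)\ge\pi/(4\tau)$ in the near case. In the far case, $\xi(\mu)\ge x(\mu)/2$. Also,
\begin{equation}\label{eq:xi}
 \xi(z)=x(z)\bigl(1+O(\ell^{-2})\bigr)\qquad\text{for }|z|\ge\sqrt{s'}.
\end{equation}
Let $\sigma:=\log(5N^2/|\mu|)/\xi(\mu)\le2\ell/\xi(\mu)$. We have $\sigma\le s''$. For $|\mu|\le\sqrt{s'}$ this follows from $\xi(\mu)\ge\delta/(\sqrt{s'}+\tau)^2\ge5\ell/s'$. Otherwise, \eqref{eq:xi} gives $\sigma\le s'(1+\ell^{-1}\log5)(1+O(\ell^{-2}))\le s''$. Now set
\[
 \psi(z):=\frac z{N^2}\bigl(e^{-\sigma W(z)}-1\bigr),\qquad f(z):=\Bigl(\frac{\psi(z)}{\psi(\mu)}\Bigr)^{\lceil20\ell\rceil},\qquad r(z):=\frac{1-f(z)}{z-\mu}.
\]
The choice of $\sigma$ ensures that $|\psi(\mu)|\ge4$. All three functions are holomorphic off $\Sigma$, including at $\infty$. We claim:
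\begin{enumerate}[(i)]
\item $\norm f_H,\norm r_H\le\exp(\ell^5\sqrt{s'}/\omega_{s'}(\mu))$.
\item Outside $U_{s''}$ we have $|f|\le N^{-9}$ and $|r|\le2N^2$.
\item If $\nu\in U_{s''}$, $z\notin\Sigma$ and $|z-\nu|\le2N^{-3}$, then $|f(z)|,|r(z)|\le\exp(O(\ell^3\omega_s(\nu)))$.
\end{enumerate}
For $|z|>N$ we have $|\sigma W(z)|\le2N/|z|$ and so $\psi(z)=O(1/N)$. Therefore
\begin{equation}\label{eq:psi}
 |\psi(z)|\le\max\{1,e^{\sigma\xi(z)}\},\qquad|r(z)|\le N^3\Bigl(1+\sup_{|z'-z|\le2N^{-3},\ z'\notin\Sigma}|f(z')|\Bigr)
\end{equation}
for all $z\notin\Sigma$. The second estimate uses the maximum principle on $|z-\mu|\le N^{-3}$.

(i) In the near case, $\sigma\xi\le4\ell$ everywhere. In the far case, $\sigma\le4\ell/x(\mu)\le8\ell s'/\omega_{s'}(\mu)$. So in both cases $\sup\sigma\xi=O(\ell^3\sqrt{s'}/\omega_{s'}(\mu))$. As $\sqrt{s'}/\omega_{s'}(\mu)\ge\ell^{-2}$, the claim follows from \eqref{eq:psi}.

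(ii) Let $z\notin U_{s''}$. If $|z|>N$ or $\re z\ge0$, then $|\psi(z)|\le1$. Otherwise $|z|>\sqrt{s''}$, and \eqref{eq:xi} gives $\sigma\xi(z)\le\log(N^2/|z|)+O(1/\ell)$, so $|\psi(z)|\le2$. Thus $|f(z)|\le2^{-20\ell}\le N^{-9}$. Next, $s''x(\mu)\ge\log(N^2/|\mu|)+2$, so $V_{s''}$ contains the disc of radius $N^{-2}$ about $\mu$. This gives the bound for $r$.

(iii) By \eqref{eq:psi} it suffices to bound $\sigma\xi(z)$ from above by $O(\ell^2\omega_s(\nu))$ for $|z-\nu|\le N^{-2}$. In the near case we know that $\sigma\xi\le4\ell$. In the far case, $\sigma\xi\le\pi s''/(2\tau)=O(\ell^2\sqrt s)$, which suffices if $|\nu|\le4\tau_s$. If $|\nu|>4\tau_s$, then $|\nu|>\max\{2\tau,4/\ell\}$, so $z$ has distance at least $|\nu|/3$ from $\Sigma$. Hence $\xi(z)\le9\max\{x(\nu),0\}+O(\ell^2N^{-2})$, and we multiply by $\sigma\le2s$.

\smallskip
\emph{Step 4: the functions from Step 3 satisfy $[f]\le1/N$ and $[r]\le2N^{10}$.}

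Let $(h,\theta)$ be $(f,N^{-9})$ or $(r,2N^2)$. We show that $[h]\le N^8\theta$, by Cauchy's formula with approximate resolvents.

At each $\nu\in U_{s''}$ there is a $(k+O(\ell),u_\nu)$-pair, where $u_\nu:=3\ell^9\sqrt s/\omega_s(\nu)$. For $\nu\in U_s$ this follows from $P(s,k)$. For $\nu\notin U_s$ we have $|\nu|>\sqrt s$ and $s\,x(\nu)<2\ell$, so $\omega_s(\nu)\le3\ell$ and Step~1 applies.

Consider those closed squares of a grid of mesh $N^{-3}$ that meet $U_{s''}$. Their edges have total length $O(N^5)$. Merge the squares that meet $\Sigma$ into a single cell $D_0$, and regard each remaining square as a cell. For every cell $D$ and every $z\in D$ we define functions $\varrho_D(z)$ and $\varepsilon_D(z):=1-(\lambda-z)\varrho_D(z)$ on $H$, as follows.

For $D=D_0$ let $\varrho_D(z):=1/(\lambda-z)$. Then $\varepsilon_D(z)=0$, and $[\varrho_D(z)]\le N^2$ by $P(s,k)$. For $D\ne D_0$, choose $\nu\in D\cap U_{s''}$ and let $\varrho_D(z)$ be the function $r_{z,p}$ of \eqref{eq:neumann} for the pair at $\nu$. By (iii), we can choose $p=O(\ell^3\omega_s(\nu))$ such that $2^{-p}\max_D|h|\le\theta$. This choice is admissible, since $pu_\nu=O(\ell^{12}\sqrt s)$. Thus, for every cell,
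\[
 [\varrho_D(z)]\le2N^2\quad\text{and}\quad|h(z)|\,[\varepsilon_D(z)]\le\theta\qquad(z\in\partial D).
\]
As functions on $H$,
\[
 h=h(\infty)+\frac1{2\pi i}\sum_D\int_{\partial D}h(z)\varrho_D(z)\,dz .
\]
Indeed, $D_0$ contributes $h-h(\infty)$ by Cauchy's formula, and the other cells contribute $0$ because their $\varrho_D$ is a polynomial in $z$.

An edge that bounds only one cell does not meet $U_{s''}$, so $|h|\le\theta$ on it by (ii). On a common edge of two cells $D,D'$, the integrands combine to $h(z)$ times
\[
 \varrho_D(z)-\varrho_{D'}(z)=\varrho_D(z)\varepsilon_{D'}(z)-\varrho_{D'}(z)\varepsilon_D(z).
\]
In both cases, $[\,\cdot\,]$ of the integrand is at most $4N^2\theta$. Riemann sums converge uniformly on $H$, so Lemma~\ref{lem:rules}(a) gives $[h]=O(N^7\theta)\le N^8\theta$.

\smallskip
\emph{Step 5: conclusion.}

For each $\mu\in U_{s'}$, Steps~2 to~4 provide functions $r,f$ with all the properties required in $P(s',k+O(\ell))$, except that we only know $[r]\le N^{11}$. By Step~1 and \eqref{eq:neumann} with $p=\lceil20\ell\rceil$, there are $\tilde r,\tilde f$ of sup norm at most $e^{O(\ell^9\sqrt s)}$ with $(\lambda-\mu)\tilde r=1-\tilde f$, $[\tilde r]\le4N$ and $[\tilde f]\le N^{-11}$. The identity $r=\tilde r(1-f)+\tilde fr$ now shows that $[r]\le5N+1\le N^2$. Each of the five steps has raised the index by $O(\ell)$, so $P(s',k+O(\ell))$ holds.

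It remains to start the induction at $s=\ell^2$, where $U_s$ lies in the disc $|\nu|\le\ell$. For such $\nu$, the last paragraph of Step~1 applies with $a=0$, $m=\lceil2\ell\rceil$, $Y=X=\delta S_m$ and $F=0$, because $\norm{(\lambda-X)^{-1}}_H\le1$ and $\delta(\ell/\delta)^m\le N^{-2}$. Steps~2 and~5 need nothing but the conclusion of Step~1 at these points, so they give $P(\ell^2,O(\ell))$. After at most $\ell^2$ induction steps we reach $s\ge N/2$.
\end{proof}

\subsection*{Passing to a Markov generator}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $s,k$ from Proposition~\ref{prop:induction} and let $\Gamma:=(2G)^k$, so that $\log\Gamma=O(\ell^{16}\sqrt N)$. The point $\mu:=-s/(2\ell)$ lies in $V_s\cap H$, and the pair at $\mu$ satisfies $f(\mu)=1$ and $4f\in\calS_k$. So some function $h$ with $|h(\mu)|\ge2$ has a realization of cost at most $\Gamma$. For this realization, $\norm{R(\mu)}\ge1$.

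The matrix $A:=Y+\Delta/N$ has resolvent $NR$ on $H$, and hence $|\mu|-1\le\norm A\le3N$. Integrating over the boundary of $\{|\lambda|\le4N,\ \re\lambda\ge-2\delta\}$, we obtain
\begin{equation}\label{eq:A}
 \norm{e^{-tA}}=O(N^2\Gamma^2e^{2\delta t})\qquad(t\ge0).
\end{equation}
We now regard $A$ as a real matrix of twice the size. This changes norms by a factor of at most $2$ and replaces $Y$ with $Y\oplus Y$. So we may assume that $\Delta$ is real with $\norm\Delta\le2$, that $\norm A\ge N/(10\ell)$, and that \eqref{eq:A} holds.

Enlarge each block of $Y$ by one new state. For an old state $i$, let $i^*$ be the new state of its block. Define $Je_i:=e_i-e_{i^*}$, and let $P$ delete the new coordinates. Then $PJ=\id$, and $J(Y-\delta)P$ is a Markov generator: each enlarged block is a pure birth chain that ends in its new state.

The columns of $J\Delta P/N$ have norm at most $4/N$, and each enlarged block contains at most $N$ non-zero ones. So for each enlarged block there is a probability vector $\pi$ such that $4\pi$ dominates the moduli of all its columns. Let $T$ be the column stochastic matrix whose columns in that block all equal $\pi$. Then $J\Delta P/N+4T\ge0$, and therefore
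\[
 Q:=B+4(T-\id),\qquad\text{where }B:=J(A-\delta)P,
\]
is a Markov generator.

Since $TJ=0$, we have $PQJ=A-\delta-4$, and so $\norm Q\ge N/(30\ell)$. We also have $TB=0$, so the variation of constants formula takes the form
\[
 e^{-t(B+4T)}=e^{-tB}-4\int_0^te^{-(t-v)B}\,Te^{-4vT}\,dv,
\]
where $e^{-tB}=\id+J(e^{-t(A-\delta)}-\id)P$. By \eqref{eq:A}, $\log\norm{e^{-tQ}}=O(\ell^{16}\sqrt N+\ell t)$. For $t:=\ell^{15}\sqrt N$, the Markov generator $tQ$ thus satisfies
\[
 \log\norm{e^{-tQ}}\le c_1\ell^{16}\sqrt N\qquad\text{and}\qquad\norm{tQ}\ge\tfrac1{30}\ell^{14}N^{3/2}
\]
with an absolute constant $c_1\ge1$. Given a large $M$, choose $N$ such that $c_1\ell^{16}\sqrt N=\log M$. Then $\ell\le2\log\log M$ and $K(M)\ge(\log M)^3/(30c_1^3\ell^{34})$.
\end{proof}

\section{On quasinilpotent generators}\label{sec:quasi}

Huijsmans and de Pagter asked whether a positive operator $T$ on a complex Banach lattice with spectrum $\{1\}$ must satisfy $T\ge\id$. Drnov\v sek \cite{Drnovsek} proved that this is so if $n\norm{(T-\id)^n}^{1/n}\to0$. For Markov operators on $\ell^1$, an estimate $\norm Q=O(\log\norm{e^{-Q}})$ would have implied a positive answer, by applying it to $Q=t(T-\id)$ as $t\to\infty$. Theorem~\ref{thm:lower} rules out such an estimate. A short independent construction shows that the answer is in fact negative; we know of no earlier counterexample.

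\begin{theorem}\label{thm:quasi}
There is a bounded operator $Q\ne0$ on $\ell^1$ with spectrum $\{0\}$ that generates a Markov semigroup. The Markov operator $T:=\id+Q/\norm Q$ has spectrum $\{1\}$ and does not satisfy $T\ge\id$.
\end{theorem}

The proof needs nilpotent matrices that are almost diagonal. On Hilbert spaces this phenomenon is known from Herrero's work \cite{Herrero}; here is a version for the $1$-norm.

\begin{lemma}\label{lem:nilpotent}
For each $\varepsilon>0$ there is a real nilpotent matrix $D+\Delta$ such that $\norm\Delta\le\varepsilon$ and $D$ is diagonal, with entries in $[0,1]$ and first entry $1$.
\end{lemma}

\begin{proof}
Let $\Pi:=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $V:=\left(\begin{smallmatrix}1&-\sqrt n\\1/\sqrt n&-1\end{smallmatrix}\right)$, so that $V^2=0$. For a $2\times2$ matrix $X$ set
\[
 \Lambda(X):=\frac1n\sum_{j=1}^n\id^{\otimes(j-1)}\otimes X\otimes\Pi^{\otimes(n-j)}.
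\]
Choose a basis of $\bbR^2$ in which $V$ is strictly triangular. Then $\Lambda(V)$ is strictly triangular in the lexicographically ordered product basis, so it is nilpotent. In the standard basis, $D:=\Lambda(\Pi)$ has the required form. Let $\Delta:=\Lambda(V-\Pi)$. The columns of $V-\Pi$ have norms $1/\sqrt n$ and $\sqrt n+1$. When $\Delta$ acts on $e_{i_1}\otimes\dots\otimes e_{i_n}$, the second column contributes only for the last $j$ with $i_j=2$. Hence $\norm\Delta\le(2\sqrt n+1)/n$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Starting from $Q_0:=\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$, we construct Markov generators $Q_k$ with strictly positive off-diagonal entries. They depend on numbers $\gamma_k>0$ that are chosen below.

Given $Q_k$, let $\pi$ be its strictly positive stationary distribution, and let $P$ be the square matrix with all columns equal to $\pi$. Then $PQ_k=Q_kP=0$. Take $D_k+\Delta$ from Lemma~\ref{lem:nilpotent}, where $2\varepsilon\norm{Q_k}\le\gamma_k\min_i\pi_i$, and choose a column stochastic matrix $S$ with $S_{ij}>|\Delta_{ij}|/(2\varepsilon)$ for all $i,j$. All entries of $Q_k\otimes\Delta+\gamma_kP\otimes S$ are strictly positive. Therefore
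\[
 Q_{k+1}:=Q_k\otimes(D_k+\Delta)+\gamma_k(P\otimes S-\id)
\]
is again a Markov generator with strictly positive off-diagonal entries. The first summand is nilpotent and commutes with the second, so $Q_{k+1}$ has spectral radius at most $2\gamma_k$. Moreover, $\norm{Q_{k+1}-Q_k\otimes D_k}\le3\gamma_k$.

Let $\Omega$ be the countable set of sequences $(i,j_0,j_1,\dots)$, where $i\in\{1,2\}$, $j_k$ is an index of $D_k$, and $j_k=1$ for all large $k$. The operator
\[
 \hat Q_k:=Q_k\otimes D_k\otimes D_{k+1}\otimes\cdots
\]
on $\ell^1(\Omega)$ is a direct sum of matrices $tQ_k$ with $t\in[0,1]$, among them $Q_k$ itself. So it generates a Markov semigroup, and $\norm{\hat Q_k^m}=\norm{Q_k^m}$ for all $m$. Also, $\norm{\hat Q_{k+1}-\hat Q_k}\le3\gamma_k$.

For $k\ge1$ choose $m_k$ with $\norm{Q_k^{m_k}}<(3\gamma_{k-1})^{m_k}$. There is an $\eta_k>0$, depending only on $Q_k$, $m_k$ and $\gamma_{k-1}$, such that every operator within distance $\eta_k$ of $\hat Q_k$ satisfies the same inequality. Let $\eta_0:=1$, and choose the $\gamma_k$ successively so that $3\gamma_k\le2^{-k-1}\min\{\eta_0,\dots,\eta_k\}$.

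Then $\hat Q_k$ converges in norm to the generator $Q$ of a Markov semigroup, and $\norm{Q-\hat Q_k}\le\eta_k$ for all $k$. Hence $\norm Q\ge1$, while the spectral radius of $Q$ is at most $3\gamma_k$ for every $k$ and is thus $0$. Finally, $T$ is a Markov operator different from $\id$, and the only Markov operator that dominates $\id$ is $\id$ itself.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item For this generator, $\log\norm{e^{-tQ}}=o(t)$ as $t\to\infty$. So a logarithmic bound already fails along the multiples of a single generator.
\item The adjoint of $T$ is a counterexample to the question of Huijsmans and de Pagter on $\ell^\infty$.
\end{enumerate}
\end{remarks}

\appendix

\section{Rules for transfer functions}

The formulas below are the usual parallel, series and feedback connections of linear systems theory; see for instance \cite{BGK}. What needs checking is their effect on the cost.

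\begin{proof}[Proof of Lemma~\ref{lem:rules}]
Write $\Gamma:=(2G)^k$.

(a) Taking direct sums of realizations, and multiplying from either side by constant contractions, preserves both the norm condition and the bound on the cost. So the closed set $\calS_k$ is stable under these operations. In particular, for $\theta>0$ we have $[h]_k\le\theta$ if and only if $h/\theta\in\calS_k$. This gives homogeneity, lower semicontinuity and the estimate for $BhB'$.

Let $\theta_{ij}>[h_{ij}]_k$ with $\sum_i\theta_{ij}\le1$ for each $j$. Then $(h_{ij})=B\bigl(\bigoplus_{i,j}h_{ij}/\theta_{ij}\bigr)B'$, where $B'$ distributes the $j$-th input with the weights $\theta_{ij}$ and $B$ adds the outputs with equal index $i$. Both are contractions, which proves the estimate for partitioned matrices. Subadditivity follows from $h_1+h_2=(\id\ \ \id)\binom{h_1}{h_2}$. Constant contractions are realized with empty $Y$, and $1/(N\lambda)$ is realized by $Y=\Delta=d=0$ and $b=c=1$. Both realizations have cost at most $1$.

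(b) Let $h_1,h_2$ have realizations of cost at most $\Gamma$, and let $\norm{h_i}_H\le G+1$. Then $h_1h_2$ is realized by $Y_1\oplus Y_2$ and
\[
 \Delta=\begin{pmatrix}\Delta_1&b_1c_2\\0&\Delta_2\end{pmatrix},\quad b=\begin{pmatrix}b_1d_2\\b_2\end{pmatrix},\quad c=\begin{pmatrix}c_1&d_1c_2\end{pmatrix},\quad d=d_1d_2 .
\]
The matrix formed by these four parts is a product of two contractions. We have
\[
 R=\begin{pmatrix}R_1&R_1b_1c_2R_2\\0&R_2\end{pmatrix},\quad Rb=\begin{pmatrix}R_1b_1h_2\\R_2b_2\end{pmatrix},\quad cR=\begin{pmatrix}c_1R_1&h_1c_2R_2\end{pmatrix},
\]
so the cost is at most $2G\Gamma$. By approximation, a product of two elements of $\calS_k$ lies in $\calS_{k+1}$ provided that its sup norm is at most $G$. Now multiply the functions $h_i/\theta_i$ along a balanced binary tree. By assumption, all partial products have sup norm at most $G$.

(c) A small uniform perturbation of $F$ causes a small uniform perturbation of $Z$. So it suffices to find a realization of $Z/(2N)$ of cost at most $2G\Gamma$ in the case where $2NF=d+cRb$ has a realization of cost at most $\Gamma$, with block sum $Y_1$, and $\Theta:=Z/N$ satisfies $\norm\Theta_H\le G$. Take $Y\oplus Y_1$ and
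\[
 \Delta'=\begin{pmatrix}d/2&c\\b/2&\Delta\end{pmatrix},\quad b'=\begin{pmatrix}\id\\0\end{pmatrix},\quad c'=\begin{pmatrix}\id/2&0\end{pmatrix},\quad d'=0 .
\]
All absolute column sums of the combined matrix are at most $1$. The Schur complement of the lower right corner of $N(\lambda-Y\oplus Y_1)-\Delta'$ is $N(\lambda-Y-F)$. Hence this matrix is invertible on $H$, with inverse
\[
 R'=\begin{pmatrix}\Theta&\Theta cR\\Rb\Theta/2&R+Rb\Theta cR/2\end{pmatrix}.
\]
It follows that $c'R'b'=Z/(2N)$, that $\norm{R'b'}_H$ and $\norm{c'R'}_H$ are at most $2G\Gamma$, and that $\norm{R'}_H\le(2G\Gamma)^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} H.~Bart, I.~Gohberg and M.~A. Kaashoek, \emph{Minimal factorization of matrix and operator functions}, Birkh\"auser, 1979.

\bibitem{Drnovsek} R.~Drnov\v sek, \emph{On positive unipotent operators on Banach lattices}, Proc. Amer. Math. Soc. 135 (2007), 3833--3836.

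\bibitem{Glueck} J.~Gl\"uck, \emph{On the decoupled Markov group conjecture}, arXiv:2004.05995 (2020).

\bibitem{Herrero} D.~A. Herrero, \emph{Normal limits of nilpotent operators}, Indiana Univ. Math. J. 23 (1974), 1097--1108.

\bibitem{Kendall} D.~G. Kendall, \emph{On Markov groups}, Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol.~II, Part~2, Univ. California Press, 1967.

\bibitem{Kingman1983} J.~F.~C. Kingman, \emph{Three unsolved problems in discrete Markov theory}, in: Probability, Statistics and Analysis, London Math. Soc. Lecture Note Ser. 79, Cambridge Univ. Press, 1983.

\bibitem{Kingman2006} J.~F.~C. Kingman, \emph{Spectra of positive matrices and the Markov group conjecture}, Isaac Newton Institute preprint NI06031 (2006).

\bibitem{KL} D.~Kmita and C.~Lizama, \emph{A proof of Kendall's Markov group conjecture}, arXiv:2612.11188 (2026).

\bibitem{Milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton Univ. Press, 1971.

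\bibitem{Nagel} R.~Nagel (ed.), \emph{One-parameter semigroups of positive operators}, Lecture Notes in Math. 1184, Springer, 1986.

\bibitem{Newman} D.~J. Newman, \emph{Simple analytic proof of the prime number theorem}, Amer. Math. Monthly 87 (1980), 693--696.

\bibitem{Speakman} J.~M.~O. Speakman, \emph{Some problems relating to Markov groups}, Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol.~II, Part~2, Univ. California Press, 1967.

\end{thebibliography}

\end{document}
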